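\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\nb}{\nabla^{b}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tu}{\widetilde{u}}
\DeclareMathOperator{\dv}{div}

\title[Scattering outside a starshaped obstacle]
{Scattering for the NLS with variable coefficients outside a
starshaped obstacle, without a Strichartz hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

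\begin{abstract}
We consider the defocusing NLS with variable coefficients outside a
compact starshaped obstacle in $\R^n$, $n\ge3$, for all powers
$1+\frac4n<\gamma<1+\frac4{n-2}$. Cassano and D'Ancona proved
scattering in the energy space for small perturbations of $\Delta$,
assuming that the linear flow obeys the Strichartz estimates. We remove
this assumption, and we replace smallness by the coercivity of a virial
form. With no regularity of the obstacle, every $H^1_0$ datum has a
global weak solution which scatters in $H^1$, and every asymptotic
state is attained. If the boundary and the metric near it are smooth,
or if $n=3$ and the boundary is $C^1$, these solutions are determined
by their data and the wave operators are homeomorphisms of $H^1_0$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the large time behaviour of the solutions of
\begin{equation}\label{eq:main}
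 i\partial_tu-Lu+f(u)=0,\qquad u(0)=u_0\in H^1_0(\Omega).
\end{equation}
Here $\Omega$ is the complement of a compact, possibly empty, subset of
$\R^n$, $n\ge3$, and
\[
 Lv=\nb\cdot(a(x)\nb v)-c(x)v,\qquad \nb=\nabla+ib(x),
\]
with Dirichlet conditions. We write $H=-L$, so that the linear flow is
$e^{itH}$. The model nonlinearity is $f(u)=|u|^{\gamma-1}u$ with
$1+\frac4n<\gamma<1+\frac4{n-2}$.

Cassano and D'Ancona \cite[Theorem 1.7]{CD} proved existence of wave
operators and asymptotic completeness when $L$ is a small long range
perturbation of $\Delta$ plus a repulsive potential, and the obstacle
is $C^1$ and starshaped. Their theorem is conditional on an
Assumption (S): the linear flow and its gradient satisfy the global
Strichartz estimates without loss. They verified (S) for
$\Omega=\R^n$ \cite[Theorem 1.8]{CD}. We improve these results as
follows.
\begin{enumerate}
\item Without (S), for all $n\ge3$ and in the whole range of $\gamma$,
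every datum has a global weak solution which scatters in $H^1$, and
every asymptotic state is attained. The obstacle may be arbitrarily
rough.
\item If the boundary and the metric near it are smooth ($n\ge3$), or
if the boundary is $C^1$ ($n=3$), these solutions are determined by
their data and the wave operators are bijective.
\item The coefficients may be large, provided a virial form is
coercive. This also extends the theorem on $\R^n$.
\end{enumerate}

One cannot hope to verify (S) in general. For $L=\Delta$ the Strichartz
estimates hold outside a strictly convex obstacle \cite{Iv1}, but
whispering gallery modes cause a loss of derivatives where the obstacle
is concave; see \cite{Iv2} and the introduction of \cite{IP}.

For $L=\Delta$ and a smooth nontrapping obstacle, Burq, G\'erard and
Tzvetkov \cite{BGT} proved global well posedness when
$\gamma<1+\frac2{n-2}$. In dimension three, Planchon and Vega \cite{PV}
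reached all $\gamma<5$, and proved scattering for $\gamma=3$ outside a
smooth starshaped obstacle. Ivanovici and Planchon \cite{IP} extended
scattering to $3\le\gamma<5$; see also \cite{BSS}. These are the
closest unconditional results. We know of none for general starshaped
obstacles when $n\ge4$, or for rough obstacles. Variable coefficients
without an obstacle are treated in \cite{DZ} on the line, and in
\cite{LS,FMSWZ} in the presence of damping.

The idea behind (1) is that the nonlinearity need not be estimated near
the obstacle. The wave that it emits from there is bounded in $H^1$ by
conservation of energy, and this bound suffices to control its
Strichartz norms far away. Exterior estimates which ignore a compact
region are known in the linear theory of trapping metrics \cite{MMT}.
For (2) we use two ideas from the three dimensional theory: deducing
$L^q_xL^2_t$ bounds from spectral cluster estimates \cite{IP}, and
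controlling the boundary term of a bilinear virial identity by a linear
one \cite{PV}. As in \cite{Pe}, regularity is measured by differences
in time.

\subsection{The operator and the obstacle}
The coefficients are real and defined on $\R^n$. The matrix $a\in C^3$
is symmetric and uniformly positive. For some $\delta\in(0,1]$ and some
$C$, which may be large,
\begin{equation}\label{eq:decay}
\begin{gathered}
 |a-I|+\bra x(|a'|+|b|)+\bra x^2(|a''|+|b'|)+\bra x^3|a'''|
 \le C\bra x^{-\delta},\\
 |x||c|+|x|^2|c'|\le C\bra x^{-1-\delta}.
\end{gathered}
\end{equation}
Let $B_{jl}=\partial_jb_l-\partial_lb_j$, and sum over repeated
indices. The \emph{virial form} of a real vector field $X$ is
\begin{equation}\label{eq:Q}
\begin{split}
 Q_X(v)=\int\Big[&2\Re\big(a_{jk}\,\partial_jX_l\,\partial^b_lv\,
 \overline{\partial^b_kv}\big)
 -(X\cdot\nabla a_{jk})\,\partial^b_jv\,\overline{\partial^b_kv}
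 +\tfrac12a\nabla\dv X\cdot\nabla|v|^2\\
 &-2\Im\big(a_{jk}X_lB_{jl}\,v\,\overline{\partial^b_kv}\big)
 -(X\cdot\nabla c)|v|^2\Big]dx.
\end{split}
\end{equation}
We assume that there are $\kappa\in(0,1]$ and a $C^2$ field $\X$, with
$\dv\X>0$ and $\X(x)=x$ for large $|x|$, such that
\begin{equation}\label{eq:coer}
 (Hv,v)\ge\kappa\|\nabla v\|_2^2,\qquad
 Q_\X(v)\ge\kappa\|\nabla v\|_2^2,\qquad v\in C_c^\infty(\Omega).
\end{equation}
We also assume that the obstacle is \emph{starshaped} for $\X$. This
means that $\Omega$ is an increasing union of exterior domains
$\Omega_k$, with smooth or empty boundaries, whose exterior normals
satisfy
\begin{equation}\label{eq:star}
 \X\cdot\nu\le0\quad\text{on }\partial\Omega_k .
\end{equation}
The obstacle is \emph{strictly starshaped} if $\X\cdot\nu$ is bounded
above on $\partial\Omega_k$ by a negative constant independent of $k$.

\begin{remark}\label{rem:hyp}
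(i) For $\X=x$, every compact set which is starshaped about $0$
qualifies, since its radial function is a decreasing limit of smooth
positive functions. Moreover \eqref{eq:coer} holds if $b=0$, $c\ge0$,
$x\cdot\nabla c\le0$ and $x\cdot\nabla a\le(2-\epsilon)a$, whatever the
size of $a-I$.

(ii) If $\partial\Omega$ is $C^1$ and $\X\cdot\nu\le0$ on it, the
obstacle is strictly starshaped after a small change of $\X$. Indeed,
take $Y\in C_c^\infty$ with $Y\cdot\nu\le-1$ on $\partial\Omega$. By
Hardy's inequality $\X+\epsilon Y$ still satisfies \eqref{eq:coer} for
small $\epsilon$. Then approximate $\partial\Omega$ in $C^1$ from
inside $\Omega$.

(iii) Apart from a possible singularity of $b$ at $0$, the hypotheses
of \cite[Theorems 1.7, 1.8]{CD} other than (S) imply ours. Take
$\X=x+\chi(x/R)(a-I)x$, with a cutoff $\chi(x/R)$ equal to $1$ near the
obstacle. Then \eqref{eq:coer} follows from smallness and Hardy's
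inequality, and a linear change of variables makes $a(\infty)=I$.
\end{remark}

The nonlinearity is as in \cite{CD}. We assume $f(\R)\subset\R$ and
$f(e^{i\vartheta}z)=e^{i\vartheta}f(z)$. With
$F(z)=\int_0^{|z|}f(s)ds$ and $\alpha=\gamma-1$, we assume
\begin{equation}\label{eq:f}
 |f(z)-f(w)|\lesssim(|z|+|w|)^\alpha|z-w|,\qquad
 f(z)\bar z\ge2F(z),\qquad \tfrac4n<\alpha<\tfrac4{n-2}.
\end{equation}
Then $F(s)/s^2$ is nondecreasing, so $F\ge0$. The energy is
$E(v)=\frac12(Hv,v)+\int F(v)$. Assumptions \eqref{eq:decay} and
\eqref{eq:coer}--\eqref{eq:f} are in force throughout.

\subsection{Morawetz and interaction Morawetz estimates}
Let $f_k(z)=f(z)$ for $|z|\le k$ and $f_k(z)=f(k)z/k$ for $|z|\ge k$.
These functions are globally Lipschitz and satisfy \eqref{eq:f}
uniformly. Hence the equation on $\Omega_k$ with nonlinearity $f_k$ and
data in $H^2\cap H^1_0(\Omega_k)$ has a unique solution in
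$C(\R;H^2\cap H^1_0)\cap C^1(\R;L^2)$, which conserves mass and energy
\cite[Section 3.3]{Caz}. We call it a \emph{regular solution} of index
$k$. Functions are always extended by zero to $\R^n$.

\begin{theorem}[Smoothing and bilinear smoothing]\label{th:mor}
Let $\sigma=\delta/2$. Regular solutions satisfy, uniformly in $k$,
\begin{equation}\label{eq:mor}
\begin{split}
 \int_\R\!\int\Big[\frac{|\nabla u|^2+|x|^{-2}|u|^2}{\bra x^{1+\sigma}}
 +\frac{f_k(u)\bar u-2F_k(u)}{\bra x}\Big]dx\,dt
 &+\int_\R\!\int_{\partial\Omega_k}|\X\cdot\nu||\partial_\nu u|^2dS\,dt\\
 &\lesssim\|u(0)\|_2\sup_t\|\nabla u(t)\|_2,
\end{split}
\end{equation}
\begin{equation}\label{eq:imor}
 \int_\R\iint\frac{|u(t,x)|^2|u(t,y)|^2}{\bra{x-y}^{3+\sigma}}\,dx\,dy\,dt
 \le C(\|u(0)\|_{H^1}).
\end{equation}
The case $f=0$ is included.
\end{theorem}

\subsection{Global existence and scattering}
A \emph{limit solution} is a limit in
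$C_{\rm loc}(\R;L^2_{\rm loc}(\R^n))$ of regular solutions whose
indices tend to infinity and whose data are bounded in $H^1$. It
belongs to $L^\infty(\R;H^1_0(\Omega))$, is weakly continuous, and
solves the equation in $H^{-1}(\Omega)$.

\begin{theorem}[Scattering, any starshaped obstacle]\label{th:weak}
Let $n\ge3$.
\begin{enumerate}[label=(\roman*)]
\item Every $u_0\in H^1_0(\Omega)$ is the initial value of a limit
solution.
\item For every limit solution $u$ there are $u_\pm\in H^1_0(\Omega)$
such that
\[
 \|u(t)-e^{itH}u_\pm\|_{H^1}\to0\quad\text{as }t\to\pm\infty.
\]
\item Every element of $H^1_0(\Omega)$ is the state $u_+$ of some limit
solution, and likewise for $u_-$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniqueness and wave operators]\label{th:strong}
Assume in addition one of the following.
\begin{enumerate}[label=(\alph*)]
\item $n\ge3$, $\partial\Omega$ is smooth or empty, $\Omega_k=\Omega$,
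and $a$ is smooth near $\partial\Omega$.
\item $n=3$ and the obstacle is strictly starshaped, as it is for the
$C^1$ boundaries of Remark \ref{rem:hyp}(ii).
\end{enumerate}
Then each $u_0\in H^1_0(\Omega)$ has exactly one limit solution. It
belongs to $C(\R;H^1_0)$ and conserves mass and energy. Two such
solutions satisfy
\begin{equation}\label{eq:lip}
 \|u(t)-v(t)\|_2\simeq\|u(0)-v(0)\|_2,\qquad t\in\R,
\end{equation}
with constants depending on the $H^1$ norms of the data. The maps
$u_0\mapsto u_\pm$ are homeomorphisms of $H^1_0(\Omega)$.
\end{theorem}

\begin{remark}
The proof gives uniqueness among all solutions in $L^\infty H^1_0$ for
which the norm $Y$ of Section \ref{sec:near} is finite on bounded time
intervals. We do not prove uniqueness in all of $C(\R;H^1_0)$, and
uniqueness for $C^1$ boundaries with $n\ge4$ remains open. When $n\ge5$
and $\partial\Omega\ne\emptyset$, Theorem \ref{th:strong}(a) uses a
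spectral cluster estimate from the recent preprint \cite{SC}. No other
statement depends on that preprint.
\end{remark}

\section{Notations and elementary facts}

The letter $\theta$ denotes a positive exponent which may decrease from
line to line. We set $2^*=\frac{2n}{n-2}$, $D_t=-i\partial_t$, and
\[
 q=\alpha+2,\qquad \tfrac2p=\tfrac n2-\tfrac nq,\qquad
 S=L^p_tL^q_x,\qquad N=L^{p'}_tL^{q'}_x,\qquad
 \varpi=\bra x^{-\frac{3+\sigma}2}.
\]
The range of $\alpha$ gives $2<p<q<2^*$. We write
$\G g(t)=i\int_{-\infty}^te^{i(t-t')H}g(t')dt'$.

We use the Christ--Kiselev lemma \cite{CK} in the following form; for
reversed norms see \cite[Appendix]{BP}. Suppose that an integral
operator in $t$ is bounded from a space $L^{r_1}_t(\text{Banach})$ or
$L^{s_1}_xL^{r_1}_t$ to a space $L^{r_2}_t(\text{Banach})$ or
$L^{s_2}_xL^{r_2}_t$. If the exponents displayed in the first space are
smaller than those displayed in the second, then the retarded part of
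the operator is bounded too.

\subsection{Differences in time}
Let $\D_sv=v(\cdot+s)-v$. For a space-time norm $B$ put
\[
 \|v\|_{B^1}=\|v\|_B+
 \Big(\int_0^1\|\D_sv\|_B^2\,\frac{ds}{s^2}\Big)^{1/2}.
\]
Since $(Hv,v)\simeq\|\nabla v\|_2^2$, the spectral theorem gives
\[
 \|\phi\|_{H^1}^2\simeq\|\phi\|_2^2+
 \int_0^1\|(e^{isH}-1)\phi\|_2^2\,\frac{ds}{s^2}.
\]
The operator $\D_s$ commutes with $\G$, and
$\int e^{-itH}\D_sg\,dt=(e^{isH}-1)\int e^{-itH}g\,dt$. So the linear
estimates below \emph{lift}: one may replace each space-time norm $B$
by $B^1$, and each $L^2$ norm of a datum by its $H^1$ norm.

To handle sharp cutoffs to an interval $I$, write
\begin{equation}\label{eq:cut}
 \D_s(\one Ig)=\one{I\cap(I-s)}\D_sg+\text{two endpoint terms}.
\end{equation}
Each endpoint term is a translate of $\pm\one Jg$, where $J\subset I$
and $|J|\le s$. These terms are estimated with
\begin{equation}\label{eq:min}
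 \int_0^1\min(A_1,s^\beta A_2)^2\,\frac{ds}{s^2}
 \lesssim A_1^{2-1/\beta}A_2^{1/\beta},\qquad\beta>\tfrac12 .
\end{equation}

We write $v=\sum v_\lambda$, $\lambda=1,2,4,\dots$, for a smooth
Littlewood--Paley decomposition \emph{in time}. The piece $v_\lambda$
has frequencies $\lambda^2/4\le|\tau|\le4\lambda^2$, and $v_1$ has
frequencies $|\tau|\le4$. If $v=e^{itH}\phi$, then
$v_\lambda=e^{itH}\phi_\lambda$, where $\phi_\lambda$ is the
corresponding spectral piece of $\phi$. For a norm $B$ invariant under
time translations, Cauchy--Schwarz gives
$\|v_\lambda\|_B\lesssim\lambda^{-1}\|v\|_{B^1}$.

\subsection{The weight}
We average the weights of \cite[Section 4.1]{CD}. Let $m\ge0$ be
smooth, with $m(s)=0$ for $s\le1$ and $m(s)=s^{-1-\sigma}$ for $s\ge2$.
Let $\psi$ be the smooth radial function with
\[
 \Delta\psi=C_0\int_0^\infty\frac{m(s)\,ds}{\max(|x|,s)},
 \qquad\text{so that}\qquad
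 \psi''=\frac{C_0}n\int_0^\infty\frac{s^{n-1}m(s)\,ds}{\max(|x|,s)^n}.
\]
Choose $C_0$ so that $\nabla\psi=x$ for $|x|\le1$. We have
$\psi'/|x|\ge\psi''$ and
\[
 -\Delta\max(|x|,s)^{-1}=(n-3)|x|^{-3}\one{|x|>s}+s^{-2}\delta_{|x|=s}.
\]
It follows that
\begin{equation}\label{eq:psi}
 D^2\psi\gtrsim\bra x^{-1-\sigma},\quad
 \Delta\psi\gtrsim\bra x^{-1},\quad
 -\Delta^2\psi\gtrsim\frac{m(|x|)}{|x|^2},\quad
 |\nabla^j\psi|\lesssim\bra x^{1-j}\ \ (j\ge1).
\end{equation}

\section{Virial identity}

In Sections 3--5 we work on a fixed $\Omega_k$ and drop the index. No
constant depends on $k$.

\begin{proposition}\label{pr:vir}
Let $X$ be bounded together with two derivatives, and put
$M_X=-\Im\int\bar u\,X\cdot\nb u\,dx$. For a regular solution,
\begin{equation}\label{eq:vir}
 \frac{dM_X}{dt}=Q_X(u)+\int\dv X\,(f(u)\bar u-2F(u))\,dx
 -\int_{\partial\Omega}(X\cdot\nu)(a\nu\cdot\nu)|\partial_\nu u|^2dS.
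\end{equation}
A source term vanishing on the support of $X$ does not affect this
identity.
\end{proposition}

\begin{proof}
The operator $A=X\cdot\nb+\frac12\dv X$ is antisymmetric on $H^1_0$,
and $M_X=-\Im(Au,u)$. Hence $M_X'=2\Re(Au,Hu+f(u))$. Since
$\Re(\overline{f(u)}\nb u)=\nabla F(u)$, integration by parts gives the
stated terms in $f$ and $c$. What remains is
\[
 2\Re\int a_{jk}\,\partial_j^b(Au)\,\overline{\partial^b_ku}\,dx
 -2\int_{\partial\Omega}(X\cdot\nu)(a\nu\cdot\nu)|\partial_\nu u|^2dS,
\]
because $\nb u=\nu\,\partial_\nu u$ on the boundary. Expand
$\partial_j^b(Au)$, using $[\partial^b_j,\partial^b_l]=iB_{jl}$ and
\[
 2\Re\big(a_{jk}X_l\,\partial^b_l\partial^b_ju\,
 \overline{\partial^b_ku}\big)
 =X\cdot\nabla\big(a\nb u\cdot\overline{\nb u}\big)
 -(X\cdot\nabla a)\nb u\cdot\overline{\nb u}.
\]
Integrate the first term on the right by parts. It cancels the term
$\dv X\,a\nb u\cdot\overline{\nb u}$ and half of the boundary integral.
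This leaves \eqref{eq:vir}.
\end{proof}

\section{Proof of Theorem \ref{th:mor}: the smoothing estimates}

\subsection{The estimate \eqref{eq:mor}}
For large $R$ let $X^0=R\nabla\psi(x/R)$ and $X=\X+X^0-x$. Thus $X=\X$
for $|x|\le R$ and $X=X^0$ for $|x|\ge\sqrt R$. Put
\[
 \Sigma=\int\bra{x/R}^{-1-\sigma}(|\nabla u|^2+|x|^{-2}|u|^2)\,dx.
\]
The virial form of $X^0$ for the flat Laplacian is
\[
 Q^0=\int\Big[2D^2\psi(x/R)\nabla u\cdot\nabla\bar u
 -\tfrac12R^{-2}(\Delta^2\psi)(x/R)|u|^2\Big]dx .
\]
By \eqref{eq:psi} we have $Q^0\ge2\int_{|x|\le R}|\nabla u|^2$. We also
have $Q^0\gtrsim\Sigma$ uniformly in $R$, by \eqref{eq:psi} and Hardy's
inequality in the form
\[
 \int_{|x|\le2R}\frac{|u|^2}{|x|^2}\lesssim
 \int_{|x|\le3R}|\nabla u|^2+R^{-2}\int_{2R\le|x|\le3R}|u|^2 .
\]

Let $e(u)$ be the integrand of \eqref{eq:Q} for $X$, minus the flat
integrand for $X^0$. For $|x|\ge\sqrt R$, \eqref{eq:decay} gives
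\[
 |e(u)|\lesssim|x|^{-\delta}\bra{x/R}^{-1}(|\nabla u|^2+|x|^{-2}|u|^2).
\]
So this region contributes $o(1)\Sigma$ as $R\to\infty$. Take
$0\le\chi\le1$, equal to $1$ for $|x|\le\sqrt R$ and to $0$ for
$|x|\ge R$, with $|\nabla\chi|\lesssim(|x|\log R)^{-1}$. By
\eqref{eq:coer},
\begin{align*}
 \int e(u)=\int e(\chi u)+o(1)\Sigma
 &=Q_\X(\chi u)-2\|\nabla(\chi u)\|_2^2+o(1)\Sigma\\
 &\ge-(2-\kappa)\int_{|x|\le R}|\nabla u|^2-o(1)\Sigma .
\end{align*}
Hence $Q_X(u)\ge\frac\kappa2Q^0-o(1)\Sigma\gtrsim\Sigma$ for a fixed
large $R$. Moreover $\dv X\gtrsim\bra x^{-1}$ and
$|M_X|\lesssim\|u\|_2\|\nabla u\|_2$. Integrating \eqref{eq:vir} in
time and using \eqref{eq:star}, we obtain \eqref{eq:mor}.

\subsection{The estimate \eqref{eq:imor}}
We follow \cite{CKSTT,CD}, with two changes. The weight leaves room for
long range errors, and a cutoff removes the boundary terms. Constants
may now depend on $\|u(0)\|_{H^1}$.

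Let $\mu(t)$ be the first spatial integral in \eqref{eq:mor}, so that
$\int\mu\,dt\lesssim1$. The function $\Psi=\psi+\bra x$ is convex.
Since $-\Delta^2\bra x>0$, it satisfies
$-\Delta^2\Psi\gtrsim\bra x^{-3-\sigma}$. Let $0\le\chi\le1$ be smooth,
vanish near $\{0\}\cup(\R^n\setminus\Omega_1)$, and equal $1$ near
infinity. Apply \eqref{eq:vir} to $X_y(x)=\chi(x)a(x)\nabla\Psi(x-y)$.
There is no boundary term, and the other terms are treated as follows.

The terms quadratic in $\nb u$ equal
\[
 2\chi D^2\Psi(x-y)\,a\nb u\cdot\overline{a\nb u}
 +O(\bra x^{-1-\delta})|\nb u|^2.
\]
The terms in $B$ and $\nabla c$ contribute $O(\mu)$. Since
$\dv X_y\ge-C\bra x^{-1-\delta}$, the nonlinear term is at least
$-C\mu$. After an integration by parts, the remaining term is $|u|^2$
times
\[
 -\tfrac12\dv(a\nabla\dv X_y)=-\tfrac12\Delta^2\Psi(x-y)
 +O\big(\bra x^{-\delta}(\bra x^{-1}+\bra{x-y}^{-1})^3\big).
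\]
By Young's inequality this is at least
$c_0\bra{x-y}^{-3-\sigma}-C\bra x^{-3-\sigma}$, with $c_0>0$.

Let $j=\Im(\bar u\,a\nb u)$. Then $\partial_t|u|^2=2\dv j$ and
$M_{X_y}=-\int\chi\,j\cdot\nabla\Psi(x-y)dx$. The bounded function
$\mathcal I(t)=\int M_{X_y}\,\chi(y)|u(y)|^2dy$ therefore satisfies
\begin{align*}
 \mathcal I'\ge{}&c_0\iint\chi(y)
 \frac{|u(x)|^2|u(y)|^2}{\bra{x-y}^{3+\sigma}}-C\mu\\
 &+2\iint\chi(x)\chi(y)\Big[|u(y)|^2\,
 D^2\Psi\,a\nb u(x)\cdot\overline{a\nb u(x)}
 -D^2\Psi\,j(x)\cdot j(y)\Big].
\end{align*}
Here $D^2\Psi=D^2\Psi(x-y)$, and the term with $\nabla\chi(y)$ has been
included in $C\mu$. The last integral is nonnegative by Cauchy--Schwarz
and symmetry in $x,y$. Integrate in time. The part of \eqref{eq:imor}
with the factor $1-\chi(y)$ is bounded by $C\int\mu\,dt$, so the proof
is complete. \qed

\section{Strichartz estimates away from the obstacle}

Fix a large $R\ge2$ with $\R^n\setminus\Omega_1\subset\{|x|<R/4\}$.
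Cutting off $a-I$, $b$ and $c$ gives an operator $\tH$ on $\R^n$ which
equals $H$ for $|x|\ge R/2$. It satisfies \eqref{eq:decay} with
$\delta/2$ in place of $\delta$ and with a constant $O(R^{-\delta/2})$.

Tataru's theorem \cite{Ta}, in the form \cite[Theorem 8.1]{CD}, states
that on $\R^n$ the bounds
\[
 |a-I|+\bra x(|a'|+|b|)+\bra x^2(|a''|+|b'|+|c|)
 \le\epsilon\bra x^{-\delta/2},
\]
with $\epsilon$ small, imply all the global homogeneous and
inhomogeneous Strichartz estimates. It applies to $\tH$. By Hardy's
inequality $\tH$ also satisfies \eqref{eq:coer} with $\X=x$, so Theorem
\ref{th:mor} applies to it.

\begin{lemma}\label{le:half}
Let $U$ be bounded and open, and let $\zeta\in C_c^\infty(U)$. Suppose
$D_tv=Hv$ in $\R\times(\Omega\cap U)$ and
$v_\lambda(t)\in H^1_0(\Omega)$. Then
\[
 \lambda\|\zeta v_\lambda\|_{L^2L^2}\lesssim\|v_\lambda\|_{L^2H^1(U)},
 \qquad
 \|\zeta v\|_{L^2H^{1/2}}^2\lesssim
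 \sum_\lambda\lambda^{-1}\|v_\lambda\|_{L^2H^1(U)}^2 .
\]
The constants are polynomial in finitely many derivatives of $\zeta$.
\end{lemma}

\begin{proof}
For $\lambda>1$ we have $v_\lambda=HD_t^{-1}v_\lambda$ in
$\Omega\cap U$. Pair this with $\zeta^2v_\lambda$ and integrate by
parts to get the first bound. The second follows by interpolation and
Plancherel's theorem in $t$.
\end{proof}

By \eqref{eq:mor}, Lemma \ref{le:half}, and the same argument with
$\zeta=\varpi$, we obtain for $\zeta\in C^\infty_c(\R^n)$
\begin{gather}
 \lambda\|\zeta e^{itH}\phi_\lambda\|_{L^2L^2}
 +\|\zeta e^{itH}\phi_\lambda\|_{L^2H^1}
 \lesssim\lambda^{1/2}\|\phi_\lambda\|_2,\label{eq:sm1}\\
 \|\zeta e^{itH}\phi\|_{L^2H^{1/2}}+\|\varpi e^{itH}\phi\|_{L^2L^2}
 \lesssim\|\phi\|_2.\label{eq:sm2}
\end{gather}
The bounds involving $\zeta$ hold for $\tH$ as well.

We now use the cutoff argument of \cite{ST}. Let $\chi$ be smooth,
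vanish for $|x|\le R/2$, and equal $1$ near infinity. If $D_tv=Hv$ near
the support of $\chi$, then $D_t(\chi v)=\tH\chi v+[\chi,H]v$. The
commutator is a first order operator with compact support. Tataru's
theorem, the dual of \eqref{eq:sm2} for $\tH$, and the Christ--Kiselev
lemma give
\begin{equation}\label{eq:transfer}
 \|\chi v\|_S\lesssim\|v(t_0)\|_2+\|\zeta v\|_{L^2H^{1/2}}
\end{equation}
for any $t_0$, provided $\zeta=1$ near the support of $\nabla\chi$. Any
nonendpoint admissible norm may replace $S$.

Fix $\zeta_0\in C_c^\infty(\{2R<|x|<5R\})$ equal to $1$ near
$\{3R\le|x|\le4R\}$. For $R\le\rho\le2R$ put
\[
 \|v\|_{S_\rho}=\|\one{|x|>\rho}v\|_S+\|\varpi v\|_{L^2L^2}
 +\|\zeta_0v\|_{L^2H^{1/2}} .
\]
Let $g$ be supported in $|x|\ge R$. By \eqref{eq:sm2},
\eqref{eq:transfer}, duality and Christ--Kiselev,
\begin{equation}\label{eq:far}
 \|e^{itH}\phi\|_{S_R}\lesssim\|\phi\|_2,\qquad
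 \|\G g\|_{S_R}+\Big\|\int e^{-itH}g\,dt\Big\|_2\lesssim\|g\|_N .
\end{equation}
The next estimate concerns sources near the obstacle. It involves no
space-time norm of the source.

\begin{proposition}\label{pr:emit}
There is $A>0$ with the following property. Let $0<h\le1$ and
$R\le\rho\le2R-h$. Let $g\in L^1L^2$ have compact support in time and
vanish for $|x|>\rho$. Then
\[
 \|\G g\|_{S_{\rho+h}}\lesssim h^{-A}
 \Big(\Big\|\int e^{-itH}g\,dt\Big\|_2+\|\varpi\,\G g\|_{L^2L^2}\Big).
\]
\end{proposition}

\begin{proof}
Let $v=\G g$ and $\phi=i\int e^{-itH}g\,dt$. The function $v_\lambda$
is smooth in $t$ with values in $H^2\cap H^1_0$. In that space,
$v_\lambda\to0$ as $t\to-\infty$ and
$v_\lambda-e^{itH}\phi_\lambda\to0$ as $t\to+\infty$.

Apply Proposition \ref{pr:vir} to $v_\lambda$, with
\[
 X=\chi(|x|)\,a(x)\,R\nabla\psi(x/R),
\]
where $\chi$ increases from $0$ to $1$ on $[\rho+h/4,\rho+h/2]$.
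Neither the source nor the boundary meets the support of $X$. The terms
of $Q_X$ which are quadratic in $\nb v_\lambda$ equal
\[
 2\chi'R\psi'\Big|\frac x{|x|}\cdot a\nb v_\lambda\Big|^2
 +2\chi D^2\psi\,a\nb v_\lambda\cdot\overline{a\nb v_\lambda}
 +O(\chi R|x|^{-1-\delta})|\nb v_\lambda|^2,
\]
with $\psi$ evaluated at $x/R$. The first term is nonnegative. Since
$R$ is large, \eqref{eq:psi} shows that the second absorbs the third.
It also absorbs the magnetic term, up to $C\varpi^2|v_\lambda|^2$.
Since $-\Delta^2\psi\ge0$, the other terms are at least
$-Ch^{-3}\varpi^2|v_\lambda|^2$ after an integration by parts.
Integrating over $t\in\R$ gives
\[
 \|v_\lambda\|^2_{L^2H^1(U)}\lesssim\lambda\|\phi_\lambda\|_2^2
 +h^{-3}\|\varpi v_\lambda\|_{L^2L^2}^2,\qquad
 U=\{\rho+h/2<|x|<5R\}.
\]
Now apply Lemma \ref{le:half}. Then apply \eqref{eq:transfer}, with
$t_0$ to the left of the support of $g$ and with a cutoff which rises
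on $[\rho+3h/4,\rho+h]$.
\end{proof}

\section{Global existence and scattering: proof of Theorem \ref{th:weak}}

From now on constants may depend on a bound for the $H^1$ norm of the
data. They never depend on the index $k$. When $u$ is a regular
solution, $H$ and $f$ mean the operator on $\Omega_k$ and $f_k$.

Fix a smooth $0\le\chi\le1$, equal to $0$ for $|x|\le3R$ and to $1$ for
$|x|\ge4R$. Then $w=\chi u$ solves
\begin{equation}\label{eq:w}
 D_tw=\tH w+g_1+g_2,\qquad g_1=\chi f(u),\quad g_2=[\chi,H]u .
\end{equation}
By \eqref{eq:mor}, $g_2$ is bounded in $L^2L^2\cap L^\infty L^2$.

\subsection{Uniform bounds}

\begin{lemma}\label{le:S}
Regular solutions satisfy $\|u\|_S+\|f(u)\|_N\lesssim1$.
\end{lemma}

\begin{proof}
As in \cite{Vi,CD}, sum the Gagliardo--Nirenberg inequality over unit
cubes $Q$ to get
\[
 \|u\|_{2+4/n}^{2+4/n}\lesssim\|u\|_{H^1}^2\sup_Q\|u\|_{L^2(Q)}^{4/n}.
\]
By \eqref{eq:imor} the supremum of $\|u\|_{L^2(Q)}$ is bounded in
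$L^4_t$. Interpolation with $L^\infty L^{2^*}$ shows that $u$ is
bounded in $L^{p_*}L^q$ for some finite $p_*>\gamma p'$.

By \eqref{eq:mor}, $(1-\chi)u$ is bounded in $S$. Apply the estimates
for $\tH$ to \eqref{eq:w} on a bounded interval $I$. Since
$p<\gamma p'<p_*$, we get
\[
 \|\one Iu\|_S\lesssim1+\|\one Iu\|_{L^{\gamma p'}L^q}^\gamma
 \lesssim1+\|\one Iu\|_{L^{p_*}L^q}^\theta\|\one Iu\|_S^{\gamma-\theta}.
\]
Split $\R$ into a bounded number of intervals on which the $L^{p_*}L^q$
norm is small, and use a continuity argument on each.
\end{proof}

Let $p_0=\alpha/(1-2/p)$, which is larger than $p$, and put
$Z(I)=\|\one Iu\|_{L^{p_0}L^q}$. Then $Z(\R)\lesssim1$, and H\"older's
inequality gives
\begin{equation}\label{eq:hol}
 \|\one I|u|^\alpha v\|_N\le Z(I)^\alpha\|v\|_S .
\end{equation}
For $I=[t_0,t_1]$ put
\begin{equation}\label{eq:tu}
 g_I=\one If(u),\qquad \tu=e^{i(t-t_0)H}u(t_0)+\G g_I .
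\end{equation}
Thus $\tu$ equals $u$ on $I$ and follows the linear flow outside $I$.

\begin{proposition}\label{pr:S1}
Regular solutions satisfy $\|u\|_{S^1_{2R}}\lesssim1$.
\end{proposition}

\begin{proof}
We have $\|\one Jf(u)\|_N\lesssim|J|^{1/p'}$, and $1/p'>1/2$. So
\eqref{eq:cut} and \eqref{eq:hol} give
\begin{equation}\label{eq:A}
 \|\one{|x|>\rho}g_I\|_{N^1}\lesssim1+Z(I)^\alpha\|\tu\|_{S^1_\rho}.
\end{equation}
In the other direction, we claim that
\begin{equation}\label{eq:B}
 \|\tu\|_{S^1_{\rho+h}}\lesssim h^{-A}\,\Gamma,\qquad
 \Gamma=1+\|\one{|x|>\rho}g_I\|_{N^1}.
\end{equation}
Let $g=\one{|x|\le\rho}g_I$. The lift of \eqref{eq:far} gives
$\|\tu-\G g\|_{S^1_R}\lesssim\Gamma$. Next,
\[
 i\int e^{-itH}g_I\,dt=e^{-it_1H}u(t_1)-e^{-it_0H}u(t_0)
\]
is bounded in $H^1$ by conservation of mass and energy. Hence
$\|\int e^{-itH}g\,dt\|_{H^1}\lesssim\Gamma$.

By \eqref{eq:mor}, $\varpi\tu$ is bounded in $L^2H^1_0$. Since
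$\|\varpi f(u)\|_{q'}\lesssim\|\varpi u\|_q$, the equation bounds
$\varpi\partial_t\tu$ in $L^2H^{-1}$. Thus $\varpi\tu$ is bounded in
$H^{1/2}_tL^2_x=(L^2L^2)^1$, and therefore
$\|\varpi\G g\|_{(L^2L^2)^1}\lesssim\Gamma$. The lift of Proposition
\ref{pr:emit} now proves \eqref{eq:B}.

We compensate for the factor $h^{-A}$ by shortening the interval. Fix a
bounded interval $I_0$ and an integer $K\ge Ap_0/\alpha$. For $z>0$ and
$j\ge0$ set
\[
 \Phi_j=\sup\big\{\|\one{|x|>R+2^{-j}}g_I\|_{N^1}:\
 I\subset I_0,\ Z(I)^{p_0}\le z2^{-Kj}\big\}.
\]
The sequence $\Phi_j$ is bounded by a constant depending on $u$, $k$
and $I_0$. Indeed $u\in C^1L^2$, and
$\|\D_sf_k(u)\|_{q'}\le C_k\|\D_su\|_2$ by H\"older's inequality.

An interval admissible for $\Phi_j$ is a union of $2^K$ intervals
admissible for $\Phi_{j+1}$. So \eqref{eq:A}, and \eqref{eq:B} with
$h=2^{-j-1}$, yield
\[
 \Phi_j\le C+Cz^{\alpha/p_0}(1+2^K\Phi_{j+1}).
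\]
For a fixed small $z$ this reads $\Phi_j\le C'+\frac12\Phi_{j+1}$.
Since the sequence is bounded, $\Phi_0\le2C'$.

The interval $I_0$ is a union of a bounded number of intervals
admissible for $\Phi_0$. Hence
$\|\one{|x|>R+1}g_{I_0}\|_{N^1}\lesssim1$. Apply \eqref{eq:B} to $I_0$
and let $I_0$ exhaust $\R$.
\end{proof}

Let $B_1=N$ and $B_2=L^2H^{-1/2}$. For an interval $J$ define
\[
 \mathcal A(J)^2=\sum_{l=1,2}\Big(\|\one Jg_l\|_{B_l}^2
 +\int_0^1\|\one J\D_sg_l\|_{B_l}^2\frac{ds}{s^2}\Big).
\]
Proposition \ref{pr:S1} and \eqref{eq:hol} give
$\mathcal A(\R)\lesssim1$. Since $p'<2$, we also have
$\sum_j\mathcal A([j,j+1])^2\lesssim1$. We claim that
\begin{equation}\label{eq:incr}
 \|e^{-it\tH}w(t)-e^{-it'\tH}w(t')\|_{H^1}\lesssim\mathcal A(J)^\theta,
 \qquad t,t'\in J .
\end{equation}
To see this, use Duhamel's formula for \eqref{eq:w}, the lifted dual
estimates for $\tH$, and \eqref{eq:cut}. The endpoint terms are
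$O(\mathcal A(J))$ in $B_l$. They are also $O(s^{1/p'})$ in $N$ for
$g_1$, and $O(s)$ in $L^1L^2$ for $g_2$. So \eqref{eq:min} gives
\eqref{eq:incr}.

\subsection{Existence}
Regular solutions with bounded data are bounded in $L^\infty H^1_0$ and
in $W^{1,\infty}H^{-1}(\Omega_k)$, hence in $C^{1/2}(\R;L^2)$. By
Ascoli's theorem a subsequence converges to a limit solution. The
convergence is weak in $H^1$ at every time. Choosing data in
$C_c^\infty(\Omega_k)$ which tend to $u_0$ in $H^1$ proves (i).

By Fatou's lemma, limit solutions satisfy Lemma \ref{le:S} and
$\mathcal A(\R)\lesssim1$. Hence they satisfy \eqref{eq:incr}. Weak
solutions of the linear equation are unique, so the flow on $\Omega$
inherits the bounds
\begin{equation}\label{eq:linlim}
 \|\varpi e^{itH}\phi\|_{L^2L^2}\lesssim\|\phi\|_2,\qquad
 \|e^{itH}\phi\|_S\lesssim\|\phi\|_{H^1}.
\end{equation}

\subsection{Asymptotic completeness}
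We treat $t\to+\infty$. The other direction follows by complex
conjugation, which changes $b$ into $-b$. Let $u=\lim u_k$ be a limit
solution.

\emph{The local energy decays.} Let $\mathcal A_k$ be the quantity
$\mathcal A$ for $u_k$, and put
\[
 \epsilon_{k,j}=\mathcal A_k([j,j+1])^2+
 \int_j^{j+1}\big(\|u_k\|_{H^1(|x|<4R)}^2+\|u_k\|_q^p\big)dt .
\]
Then $\sum_j\epsilon_{k,j}\lesssim1$. By Fatou's lemma,
$\liminf_k\epsilon_{k,j}\to0$ as $j\to\infty$. The functions $u_k$ are
uniformly H\"older continuous with values in $L^q$, so
$\|u_k(t)\|_q\lesssim\epsilon_{k,j}^\theta$ on $[j,j+1]$. On this
interval the conserved energy $E_k$ of $u_k$ therefore satisfies
\[
 2E_k=(\tH\chi u_k,\chi u_k)
 +\int(1-\chi^2)\,a\nb u_k\cdot\overline{\nb u_k}\,dx
 +O(\epsilon_{k,j}^\theta).
\]
By \eqref{eq:incr}, the first term on the right varies by
$O(\epsilon_{k,j}^\theta)$ on $[j,j+1]$. So does the second term, and
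its mean value is $O(\epsilon_{k,j})$. It is thus
$O(\epsilon_{k,j}^\theta)$ at every time in $[j,j+1]$. Weak lower
semicontinuity gives $\|u(t)\|_{H^1(|x|<3R)}\to0$. Since $R$ can be
taken arbitrarily large, $u(t)\to0$ in $H^1$ of every ball.

\emph{The exterior part converges.} For $u$ we have
$\mathcal A([T,\infty))\to0$ as $T\to\infty$. By \eqref{eq:incr},
$e^{-it\tH}\chi u(t)$ has a limit $w_+$ in $H^1(\R^n)$. With the local
decay, this gives
\[
 \|u(t)-\chi e^{it\tH}w_+\|_{H^1}\to0 .
\]

\emph{Comparison of the linear flows.} It remains to show that
$W(t)=e^{-itH}\chi e^{it\tH}$ converges strongly from $H^1(\R^n)$ to
$H^1_0(\Omega)$. These operators are uniformly bounded, so it suffices
to consider $\phi$ with bounded spectral support for $\tH$. Then
$[\chi,H]e^{it\tH}\phi$ lies in $L^2L^2$ and has compact support in
$x$. By the dual of the first bound in \eqref{eq:linlim}, $W(t)\phi$
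converges in $L^2$. It is bounded in the domain of $H$, so it converges
in $H^1$. This proves (ii), with $u_+=\lim W(t)w_+$.

\subsection{Prescribed asymptotics}
Let $u_+\in H^1_0(\Omega)$. By (i) and time translation, there are
limit solutions $u^j$ with $u^j(j)=e^{ijH}u_+$, all obeying the same
bounds. By Ascoli's theorem and a diagonal argument, a subsequence
converges to a limit solution $u$. For $\phi\in H^1_0$ and $T\le j$,
Duhamel's formula and Lemma \ref{le:S} give
\[
 |(e^{-iTH}u^j(T)-u_+,\phi)|\lesssim\|\one{t>T}e^{itH}\phi\|_S .
\]
Let $j\to\infty$ and then $T\to\infty$, using \eqref{eq:linlim}. Then
$e^{-iTH}u(T)$ tends weakly to $u_+$. By (ii) it converges strongly,
which proves (iii). \qed

\section{Estimates near the obstacle: proof of Theorem \ref{th:strong}}
\label{sec:near}

Let $B_R=\{|x|<R\}$. With exponents $p_1,q_1>2$ and $r<\infty$ to be
chosen, we use the following norms:
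\begin{align*}
 \text{case (a):}\quad&S_0=L^q_x(B_R;L^{p_1}_t),&
 Y&=L^q_x(B_R;L^\infty_t);\\
 \text{case (b):}\quad&S_0=L^{p_1}_tL^{q_1}_x(B_R),&
 Y&=L^4_tL^r_x(\R^3).
\end{align*}
Let $N_0$ be the norm dual to $S_0$, and put
\[
 \|v\|_\cS=\|v\|_{S_0}+\|\one{|x|>R}v\|_S,\qquad
 \|g\|_\cN=\|g\|_{N_0}+\|\one{|x|>R}g\|_N .
\]

\begin{proposition}\label{pr:near}
The exponents can be chosen so that the following estimates hold, with
some $\beta>\frac12$. On each $\Omega_k$ and on $\Omega$,
\begin{equation}\label{eq:n1}
 \|e^{itH}\phi+\G g\|_{\cS\cap L^\infty L^2}
 \lesssim\|\phi\|_2+\|g\|_\cN .
\end{equation}
If $u$ is bounded in $L^\infty H^1\cap S$ and $|J|\le1$, then
\begin{equation}\label{eq:n2}
 \||u|^\alpha v\|_\cN\lesssim\|u\|_S^\theta(1+\|u\|_Y)^\alpha\|v\|_\cS,
 \qquad
 \|\one J|u|^\gamma\|_\cN\lesssim|J|^\beta(1+\|u\|_Y)^\gamma .
\end{equation}
For a regular solution, in the notation \eqref{eq:tu},
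\begin{equation}\label{eq:n3}
 \|\tu\|_Y\lesssim1+\|g_I\|_{\cN^1}
 +\|\one Iu\|_S^\theta(1+\|\tu\|_Y)^\gamma .
\end{equation}
\end{proposition}

For \eqref{eq:n1} it suffices to prove
$\|e^{itH}\phi\|_{S_0}\lesssim\|\phi\|_2$ on $\Omega_k$. The rest
follows from \eqref{eq:far}, Fatou's lemma, duality and
Christ--Kiselev. The parts of \eqref{eq:n2} in $|x|>R$ were obtained in
Section 6. We treat the two cases separately.

\subsection{Proof of Proposition \ref{pr:near} in case (a)}
We use the spectral cluster estimate
\begin{equation}\label{eq:cluster}
 \big\|\one{[\lambda,\lambda+1]}\big(\sqrt{-\Delta_{\rm g}}\big)
 \big\|_{L^2\to L^{2^*}}\lesssim\lambda^{1/2},\qquad\lambda\ge1,
\end{equation}
on compact manifolds of dimension $n\ge3$. Without boundary, it holds
for $C^{1,1}$ metrics \cite{Sm}. For smooth manifolds with boundary and
Dirichlet conditions, it is due to Smith and Sogge \cite{SS} when
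$n=3,4$. For $n\ge5$ it is a case of their conjecture, because
$2^*>\frac{6n+4}{3n-4}$. That conjecture is proved in \cite{SC}.

Sum \eqref{eq:cluster} over the unit windows below $2\lambda$ by
Cauchy--Schwarz, and use Sobolev's inequality above $2\lambda$. For
$v\in H^2\cap H^1_0$ this gives
\[
 \|v\|_{2^*}\lesssim\lambda^{1/2}\|v\|_2
 +\lambda^{-1/2}\|(\Delta_{\rm g}+\lambda^2)v\|_2 .
\]
Take ${\rm g}=a^{-1}$. On functions supported in a fixed ball,
$H+\Delta_{\rm g}$ and commutators with cutoffs map $H^1$ to $L^2$.
Moreover
$\|\nabla v\|_2\lesssim\lambda\|v\|_2+\lambda^{-1}\|(H-\lambda^2)v\|_2$.
A partition of unity therefore gives the same inequality for such
functions on $\Omega$, with $-H$ in place of $\Delta_{\rm g}$.

Apply it to the Fourier transform in time of
$\zeta e^{itH}\phi_\lambda$, where $\zeta=1$ on $B_R$. For $\lambda=1$
use Sobolev's inequality instead. Plancherel, Minkowski and
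\eqref{eq:sm1} yield
\[
 \|\zeta e^{itH}\phi_\lambda\|_{L^{2^*}_xL^2_t}
 \lesssim\|\phi_\lambda\|_2 .
\]
Since $q<2^*$, interpolation with \eqref{eq:sm1} gains a factor
$\lambda^{-\theta}$ in $L^q_xL^2_t$. Bernstein's inequality in time
costs $\lambda^{1-2/p_1}$. For $p_1$ close to $2$ we can sum over
$\lambda$, and \eqref{eq:n1} follows. Bernstein's inequality also gives
\[
 \|v\|_Y\lesssim\sum_\lambda\lambda^{2/p_1}\|v_\lambda\|_{S_0}
 \lesssim\|v\|_{S_0^1}.
\]
So \eqref{eq:n3} follows from the lift of \eqref{eq:n1}.

For $p_1$ close to $2$, the exponent $l=\alpha/(1-2/p_1)$ is larger
than $q$. H\"older's inequality gives
$\||u|^\alpha v\|_{N_0}\le\|u\|^\alpha_{L^q_x(B_R;L^l_t)}\|v\|_{S_0}$.
Interpolate this norm of $u$ between $Y$ and
$\|u\|_{L^q_{t,x}}\lesssim\|u\|_S^{p/q}$ to get the first bound in
\eqref{eq:n2}. The second holds with $\beta=\min(1/p',1/p_1')$, because
$\gamma q'=q$. \qed

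\subsection{Proof of Proposition \ref{pr:near} in case (b)}
Here $\frac43<\alpha<4$ and $p<4$. Define $p_1$ by $1-2/p_1=\alpha/4$.
By \eqref{eq:sm1}, the conservation laws and Sobolev's inequality,
\[
 \|e^{itH}\phi_\lambda\|_{S_0}\lesssim
 \lambda^{3(\frac12-\frac1{q_1})-\frac1{p_1}}\|\phi_\lambda\|_2 .
\]
This proves \eqref{eq:n1} for $q_1$ close to $2$. We may also assume
that $l=\alpha/(1-2/q_1)$ is larger than $q$. Take $r>\max(l,10)$
large.

H\"older's inequality gives
$\||u|^\alpha v\|_{N_0}\le\|u\|_{L^4L^l}^\alpha\|v\|_{S_0}$.
Interpolate between $Y$ and $\|u\|_{L^4L^q}\lesssim\|u\|_S^{p/4}$ to
get the first bound in \eqref{eq:n2}. Next, interpolation with $L^6$
gives $\|u\|_{2\gamma}^\gamma\lesssim1+\|u\|_r^e$, where
$e\to\max(\alpha-2,0)$ as $r\to\infty$. For large $r$ we have
$e<\alpha/2$. The second bound then holds in $B_R$ with the exponent
\[
 \tfrac1{p_1'}-\tfrac e4=\tfrac12+\tfrac\alpha8-\tfrac e4>\tfrac12.
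\]
Finally, $Y\cap L^\infty L^6\subset L_{t,x}^{10-24/r}$, and
$q<2\gamma<10-24/r$ for large $r$. Hence
\begin{equation}\label{eq:L2}
 \|g_I\|_{L^2L^2}\lesssim\|\one Iu\|_S^\theta(1+\|\tu\|_Y)^\gamma .
\end{equation}

We shall use the pointwise bound
\begin{equation}\label{eq:sup}
 |v(y)|\lesssim\lambda^{3/2}\|v\|_{L^2(B(y,1/\lambda))}
 +\lambda^{-1/2}\|Hv\|_{L^2(B(y,1/\lambda))},\qquad\lambda\ge1,
\end{equation}
for $v\in H^2\cap H^1_0(\Omega_k)$. By Kato's inequality,
$-\dv(a\nabla|v|)\le|Hv|+|c||v|$ on all of $\R^3$, and $c\in L^2$. So
\eqref{eq:sup} is the local bound for subsolutions, and its constant
does not depend on the boundary.

\begin{lemma}\label{le:L4}
If $\lambda\ge1$ and $\phi$ has spectral support in $[0,4\lambda^2]$,
then $\|e^{itH}\phi\|_Y\lesssim\lambda^{1-\theta}\|\phi\|_2$.
\end{lemma}

\begin{proof}
Let $v=e^{itH}\phi$ with $\|\phi\|_2=1$. By \eqref{eq:transfer}, $v$
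and $\lambda^{-2}Hv$ are bounded in $L^4L^3(|x|>R)$. By \eqref{eq:sup},
$\|v\|_{L^4L^\infty(|x|>R+1)}\lesssim\lambda$. Interpolation proves the
claim in that region.

For the bounded region we adapt the argument of \cite{PV}. By
\eqref{eq:mor} and strict starshapedness, for each ball $B$,
\begin{equation}\label{eq:trace}
 \|v\|_{L^2H^1(B)}^2+\|\partial_\nu v\|^2_{L^2(\R\times\partial\Omega_k)}
 \lesssim\lambda .
\end{equation}
Fix $1<s<2$. In $\R^3$ we have $D^2\bra z^s\simeq\bra z^{s-2}I$, and
\[
 -\Delta^2\bra z^s=s(2-s)\bra z^{s-4}
 \big[s^2-1+2(4-s)(s-1)\bra z^{-2}+(4-s)(6-s)\bra z^{-4}\big].
\]
Thus $\Psi(z)=\lambda^{-s}\bra{\lambda z}^s$ has the following
properties, with constants depending on $s$:
\begin{itemize}
\item the eigenvalues of $D^2\Psi$ are positive and comparable;
\item $-\Delta^2\Psi\simeq\lambda^{4-s}\bra{\lambda z}^{s-4}
\gtrsim|\nabla^4\Psi|$;
\item $|\nabla^j\Psi|\lesssim|z|^{1-j}$ on bounded sets, for $j=1,2,3$.
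\end{itemize}

Cover $\{|x|\le R+2\}$ by finitely many small balls. For each of them,
take a cutoff $\zeta\ge0$ equal to $1$ on the double ball and supported
in the triple ball. After a linear change of variables, $a$ is as close
to $I$ as we wish on the support of $\zeta$.

The proof of Proposition \ref{pr:vir} applies to $U=v(t,x)v(t,y)$ on
$\Omega_k\times\Omega_k$, with the operator $H_x+H_y$. Use the field
\[
 X=\zeta(x)\zeta(y)\big(\nabla\Psi(z),-\nabla\Psi(z)\big),\qquad z=x-y .
\]
We have $|M_X|\lesssim\lambda$. By \eqref{eq:trace}, the time integral
of the boundary term is $O(\lambda)$. By \eqref{eq:trace} and Hardy's
inequality, the same is true of any term with bounded support and size
\[
 O\big(|\nabla U|^2+(|x|^{-2}+|y|^{-2}+|z|^{-2})|U|^2\big).
\]
Put $V=(\nb_x-\nb_y)U$, and note that $a(x)-a(y)=O(|z|)$. Up to such
terms and an integration by parts, the integrand of $Q_X(U)$ is
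\[
 \zeta(x)\zeta(y)\Big[2\Re\big(D^2\Psi\,V\cdot a(x)\overline V\big)
 -\big(a_{jk}(x)+a_{jk}(y)\big)\,\partial_j\partial_k\Delta\Psi\,|U|^2\Big].
\]
Since $a$ is close to $I$, the first term in the bracket is nonnegative
and the second is at least $-\Delta^2\Psi\,|U|^2$. Therefore
\[
 \int_\R\ \sup_{|y|\le R+1}\|v(t)\|^4_{L^2(B(y,1/\lambda))}\,dt
 \lesssim\lambda^{s-3}.
\]
(For bounded $\lambda$ this follows directly from \eqref{eq:trace}.)
The same bound holds for $\lambda^{-2}Hv$. So \eqref{eq:sup} gives
\[
 \|v\|_{L^4L^\infty(|x|\le R+1)}\lesssim\lambda^{1+(s-1)/4}.
\]
By \eqref{eq:trace} and conservation of energy, we also have
$\|v\|_{L^4L^6(|x|\le R+1)}\lesssim\lambda^{3/4}$. Interpolate, and
choose $s$ close to $1$ in terms of $r$.
\end{proof}

We can now prove \eqref{eq:n3}. For dyadic $\Lambda>1$ let
$\Pi_\Lambda=\one{[\Lambda^2,4\Lambda^2)}(H)$, and let
$\Pi_1=\one{[0,4)}(H)$. Lemma \ref{le:L4}, the dual of \eqref{eq:n1}
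and Christ--Kiselev give
\[
 \sum_{\lambda>\Lambda/8}\|\Pi_\Lambda\tu_\lambda\|_Y
 \lesssim\Lambda^{1-\theta}\sum_{\lambda>\Lambda/8}\lambda^{-1}
 (1+\|g_I\|_{\cN^1})\lesssim\Lambda^{-\theta}(1+\|g_I\|_{\cN^1}).
\]
The remaining part of $\Pi_\Lambda\tu$ has time frequencies at most
$\Lambda^2/16$. It therefore equals
\[
 -(H-D_t)^{-1}\Pi_\Lambda\sum_{\lambda\le\Lambda/8}(g_I)_\lambda.
\]
By a Neumann series and Bernstein's inequality in time, its $L^4L^2$
norm is at most $C\Lambda^{-3/2}\|g_I\|_{L^2L^2}$. By \eqref{eq:sup},
its $Y$ norm is at most $C\Lambda^{-3/r}\|g_I\|_{L^2L^2}$. Sum over
$\Lambda$ and use \eqref{eq:L2}. \qed

\subsection{Conclusion of the proof}
Let $u$ be a regular solution and $I=[t_0,t_1]$. Put
\[
 \eta=\|\one Iu\|_S,\qquad y=1+\|\tu\|_{\cS^1}+\|\tu\|_Y .
\]
By \eqref{eq:n2}, \eqref{eq:cut} and \eqref{eq:min}, we have
$\|g_I\|_{\cN^1}\lesssim\eta^\theta y^\gamma$. The lift of
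\eqref{eq:n1}, together with \eqref{eq:n3}, then gives
\[
 y\lesssim1+\eta^\theta y^\gamma .
\]
The quantity $y$ is finite and continuous in $t_1$. Indeed, the linear
estimates above also hold for sources in $L^1L^2$. Moreover $f_k(u)$ is
locally Lipschitz in time with values in $L^2$, so $\one Jf_k(u)\to0$
in $(L^1L^2)^1\cap L^2L^2$ as $J$ shrinks to a point.

A continuity argument gives $y\lesssim1$ when $\eta$ is small. By Lemma
\ref{le:S}, a bounded number of intervals with small $\eta$ cover $\R$.
Hence $\|u\|_Y\lesssim1$. By Fatou's lemma, limit solutions obey the
same bound.

Let $u,v$ be two limit solutions. Split $\R$ into a bounded number of
intervals on which both have small $S$ norm. On each of them,
\eqref{eq:n1} and \eqref{eq:n2}, applied in either time direction, give
\[
 \|u(t)-v(t)\|_2\lesssim\|u(t')-v(t')\|_2
\]
for all $t,t'$ in the interval. This proves \eqref{eq:lip} and
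uniqueness. On a bounded interval the argument applies to any two
solutions in $L^\infty H^1_0\cap Y$.

Mass is conserved because $u\in L^\infty H^1_0\cap W^{1,\infty}H^{-1}$.
By uniqueness, for any $t_0$, $u$ is a limit of regular solutions which
converge strongly in $H^1$ at time $t_0$. Lower semicontinuity gives
$E(u(t))\le E(u(t_0))$. Since $t$ and $t_0$ are arbitrary, the energy
is constant. As $u$ is continuous in $L^q$ and weakly continuous in
$H^1$, it follows that $u\in C(\R;H^1_0)$.

By Theorem \ref{th:weak}, the map $u_0\mapsto u_+$ is onto. Letting
$t\to\infty$ in \eqref{eq:lip} and in the conservation laws, we find
\[
 \|u_+-v_+\|_2\simeq\|u_0-v_0\|_2,\qquad \|u_+\|_2=\|u_0\|_2,\qquad
 (Hu_+,u_+)=2E(u_0).
\]
So the map is bijective. Both it and its inverse preserve bounded sets
of $H^1_0$, and on such sets they are continuous in $L^2$, hence in
$L^q$. The last identity then gives continuity in $H^1$. The same
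argument applies to $u_-$. \qed

\begin{thebibliography}{99}
\bibitem{BSS} M.~Blair, H.~Smith, C.~Sogge, Strichartz estimates and
the nonlinear Schr\"odinger equation on manifolds with boundary,
\emph{Math. Ann.} 354 (2012).
\bibitem{BGT} N.~Burq, P.~G\'erard, N.~Tzvetkov, On nonlinear
Schr\"odinger equations in exterior domains, \emph{Ann. Inst.
H.~Poincar\'e Anal. Non Lin\'eaire} 21 (2004).
\bibitem{BP} N.~Burq, F.~Planchon, Smoothing and dispersive estimates
for 1D Schr\"odinger equations with BV coefficients and applications,
\emph{J. Funct. Anal.} 236 (2006).
\bibitem{CD} B.~Cassano, P.~D'Ancona, Scattering in the energy space
for the NLS with variable coefficients, arXiv:1502.00937.
\bibitem{Caz} T.~Cazenave, \emph{Semilinear Schr\"odinger equations},
Courant Lecture Notes 10, AMS, 2003.
\bibitem{CK} M.~Christ, A.~Kiselev, Maximal functions associated to
filtrations, \emph{J. Funct. Anal.} 179 (2001).
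\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka,
T.~Tao, Global existence and scattering for rough solutions of a
nonlinear Schr\"odinger equation on $\R^3$, \emph{Comm. Pure Appl.
Math.} 57 (2004).
\bibitem{DZ} P.~D'Ancona, A.~Zanni, Scattering for the defocusing NLS
on the line with variable coefficients, arXiv:2303.16269.
\bibitem{FMSWZ} L.~Fanelli, H.~Mizutani, Y.~Song, Y.~Wang, J.~Zheng,
Scattering theory for 3D cubic damped magnetic Schr\"odinger equation,
arXiv:2608.11834.
\bibitem{Iv1} O.~Ivanovici, On the Schr\"odinger equation outside
strictly convex obstacles, \emph{Anal. PDE} 3 (2010).
\bibitem{Iv2} O.~Ivanovici, Counterexamples to Strichartz estimates for
the wave equation in domains, \emph{Math. Ann.} 347 (2010).
\bibitem{IP} O.~Ivanovici, F.~Planchon, On the energy critical
Schr\"odinger equation in 3D non-trapping domains, \emph{Ann. Inst.
H.~Poincar\'e Anal. Non Lin\'eaire} 27 (2010).
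\bibitem{LS} D.~Lafontaine, B.~Shakarov, Scattering for defocusing
cubic NLS under locally damped strong trapping, arXiv:2502.06306.
\bibitem{MMT} J.~Marzuola, J.~Metcalfe, D.~Tataru, Strichartz estimates
and local smoothing estimates for asymptotically flat Schr\"odinger
equations, \emph{J. Funct. Anal.} 255 (2008).
\bibitem{Pe} H.~Pecher, Solutions of semilinear Schr\"odinger equations
in $H^s$, \emph{Ann. Inst. H.~Poincar\'e Phys. Th\'eor.} 67 (1997).
\bibitem{PV} F.~Planchon, L.~Vega, Bilinear virial identities and
applications, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009).
\bibitem{Sm} H.~Smith, Spectral cluster estimates for $C^{1,1}$
coefficients, \emph{Amer. J. Math.} 128 (2006).
\bibitem{SS} H.~Smith, C.~Sogge, On the $L^p$ norm of spectral clusters
for compact manifolds with boundary, \emph{Acta Math.} 198 (2007).
\bibitem{ST} G.~Staffilani, D.~Tataru, Strichartz estimates for a
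Schr\"odinger operator with nonsmooth coefficients, \emph{Comm. Partial
Differential Equations} 27 (2002).
\bibitem{Ta} D.~Tataru, Parametrices and dispersive estimates for
Schr\"odinger operators with variable coefficients, \emph{Amer. J.
Math.} 130 (2008).
\bibitem{Vi} N.~Visciglia, On the decay of solutions to a class of
defocusing NLS, \emph{Math. Res. Lett.} 16 (2009).
\bibitem{SC} \emph{Sharp $L^p$ bounds for spectral clusters on compact
manifolds with boundary}, preprint, arXiv:2612.43610.
\end{thebibliography}

\end{document}
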